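\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\shExt}{\mathcal E\mathit{xt}}
\DeclareMathOperator{\shHom}{\mathcal H\mathit{om}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
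\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Orthogonal Bundles from Resolutions]
{Orthogonal Bundles from Resolutions of Codimension $3$ Subcanonical Subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eisenbud, Popescu and Walter that the strongly subcanonical subschemes of codimension $3$ in a quasiprojective scheme are the degeneracy loci of pairs of Lagrangian subbundles. The main point is that the orthogonal bundle and both subbundles can be written down directly from a locally free resolution, with no choices and with no multiplication on the resolution.

The proof is valid in all characteristics. It does not use the local structure theorem of Buchsbaum and Eisenbud, which comes out as a corollary.
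\end{abstract}

\maketitle

A subvariety of small codimension in $\mathbb P^N$ is easiest to study when its equations can be read off from vector bundles on the ambient space. In codimension $2$ the Serre construction achieves this for \emph{subcanonical} subschemes, the Gorenstein subschemes whose canonical bundle extends to $\mathbb P^N$. In codimension $3$ the local model is the theorem of Buchsbaum and Eisenbud \cite{BE} that a Gorenstein ideal is generated by the submaximal Pfaffians of an alternating matrix.

Okonek \cite{Okonek} asked for a global version involving an alternating map of vector bundles. Walter \cite{Walter} showed that in $\mathbb P^N$ the existence of such a map depends on a parity condition, and Eisenbud, Popescu and Walter \cite{EPW2} found subschemes for which the condition fails. In \cite{EPW} they proved that the structure theorem is restored if the alternating map is replaced by a pair of Lagrangian subbundles. In this paper we give a simpler proof of their theorem.

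Let $Z$ be a closed subscheme of a Noetherian scheme $X$. The following conditions are those of \cite{EPW}, in codimension $3$.
\begin{enumerate}
\item[(A)] The sheaves $\shExt^k(\cO_Z,\cO_X)$ vanish for $k\neq3$.
\item[(B)] For some line bundle $L$ on $X$ there is an isomorphism $\eta:\cO_Z\to\shExt^3(\cO_Z,L)$.
\item[(C)] Locally on $X$, the sheaf $\cO_Z$ has finite projective dimension.
\item[(D)] Regarded by (A) as an element of $\Ext^3(\cO_Z,L)$, the class $\eta$ has image zero in $H^3(X,L)$. Equivalently, it comes from $\Ext^2(\cI_Z,L)$.
\end{enumerate}

\begin{definition}
We call $Z\subset X$ \emph{strongly subcanonical} if (A)--(D) hold for some choice of $L$ and $\eta$.
\end{definition}

Now let $\cE$ and $\cF$ be Lagrangian subbundles of a twisted orthogonal bundle $(\cV,q)$ on $X$, and suppose that $\dim[\cE(x)\cap\cF(x)]$ is odd at every point $x$. The points where this dimension is at least $3$ form a closed subscheme $Z_3(\cE,\cF)$, cut out locally by Pfaffians. We recall the definitions in \S\ref{s.pairs} and \S\ref{s.loci}. The notation $Z_3(\cE,\cF)$ always presupposes the parity condition.

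\begin{theorem}[{\cite[Theorem 0.2]{EPW}}]\label{main}
For a closed subscheme $Z$ of grade $3$ in a scheme $X$ quasiprojective over a Noetherian ring, the following are equivalent\textup:

\textup{(a)} $Z$ is strongly subcanonical in $X$.

\textup{(b)} $Z=Z_3(\cE,\cF)$ for two Lagrangian subbundles $\cE,\cF$ of a twisted orthogonal bundle, with $\dim[\cE(x)\cap\cF(x)]$ odd for all $x$.

\textup{(c)} $Z=Z_3(\cE,\cG^*(L))$ for a vector bundle $\cG$, a line bundle $L$, and a Lagrangian subbundle $\cE$ of the hyperbolic bundle $\cG\oplus\cG^*(L)$.

\textup{(d)} There is a commutative diagram with exact rows
\begin{equation}\label{diagram}
\minCDarrowwidth=1.2em
\begin{CD}
0 @>>> L @>{i}>> \cH @>{\psi}>> \cG @>{p}>> \cO_X @>>> \cO_Z @>>> 0\\
@. @| @V{\phi}VV @VV{\phi^*}V @| @V{\cong}V{\eta}V\\
0 @>>> L @>{p^*}>> \cG^*(L) @>{-\psi^*}>> \cH^*(L) @>{i^*}>> \cO_X @>>> \shExt^3(\cO_Z,L) @>>> 0
\end{CD}
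\end{equation}
in which $\cG,\cH$ are vector bundles, $L$ is a line bundle, and $\phi^*\psi$ is alternating.

In \textup{(c)} one may also require the projection $\cE\to\cG^*(L)$ to have a kernel of odd dimension at every point.
\end{theorem}

Quasiprojectivity will be used only through the following consequence of Serre's Theorem A, so the theorem holds on every Noetherian scheme with this property:
\begin{enumerate}
\item[(R)] Every coherent sheaf on $X$ is a quotient of a finite direct sum of line bundles.
\end{enumerate}

The proof in \cite{EPW} follows \cite{BE} and \cite{Walter} in making a resolution of $\cO_Z$ into a differential graded algebra. Globally this is obstructed, so the resolution is first enlarged until the obstruction dies. The multiplication then gives $\phi$, and the Buchsbaum--Eisenbud theorem is applied to the resulting degeneracy locus. The recent description of the local theorem by Guerrieri, Ni and Weyman \cite{GNW}, as a map to an orthogonal Grassmannian, also starts from a multiplication.

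We go around the cycle of implications in the other direction. Take \emph{any} resolution of the shape of the top row of \eqref{diagram}, and put
\begin{equation}\label{V}
\begin{gathered}
\cV:=\bigl\{(g,u)\in\cG\oplus\shHom(\cG,\cH)\bigm|\psi(u(y))=p(g)y-p(y)g\ \text{ for all }y\in\cG\bigr\},\\
q(g,u):=u(g).
\end{gathered}
\end{equation}
This is an orthogonal bundle, and $\cH$ and $\cG^*(L)$ are Lagrangian subbundles of it. That gives (b). To reach (c) and (d) we need only observe that a quadratic form on a direct sum of line bundles comes from a triangular bilinear form. Throughout, we recognize the scheme $Z_3(\cE,\cF)$ by the fact that $\cV/(\cE+\cF)$ is a twist of its ideal sheaf.

Thus we need no algebra structure and no killing of obstruction classes. We also avoid the common Lagrangian complements and the primality of generic Pfaffian ideals, which \cite{EPW} uses to set up degeneracy loci of all orders and all grades. We have not found the construction \eqref{V} in the literature. The other steps adapt known arguments, which are credited where they occur. Nothing is assumed from \cite{EPW} or \cite{BE} except definitions.

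\subsection*{Structure of the paper}
Section \ref{s.pairs} contains two lemmas of linear algebra, and Section \ref{s.loci} the criterion for recognizing a degeneracy locus. In Section \ref{s.res} we translate conditions (A)--(D) into the existence of a resolution. Section \ref{s.V} treats the bundle \eqref{V}. Theorem \ref{main} is deduced in Section \ref{s.proof}, which ends with the local theorem.

\section{Pairs of Lagrangian subbundles}\label{s.pairs}

In this section we show that the cokernel of a pair of Lagrangian subbundles can be realized in a hyperbolic bundle, and that it is locally the cokernel of an alternating matrix. All schemes are Noetherian, and formulas involving elements refer to local sections.

\subsection{Quadratic forms}
A \emph{quadratic form} on a vector bundle $\cV$ with values in a line bundle $L$ is a map of sheaves $q:\cV\to L$ such that $q(av)=a^2q(v)$ and
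\[
b(v,v'):=q(v+v')-q(v)-q(v')
\]
is bilinear. If $b$ is a perfect pairing, $(\cV,q)$ is a \emph{twisted orthogonal bundle}. A subbundle $\cE$ is \emph{Lagrangian} if it has half the rank of $\cV$ and $q$ vanishes on it. Then $\cE=\cE^\perp$, and $b$ identifies $\cV/\cE$ with $\cE^*(L)$. For a map $f:\cA\to\cB$ we write $f^*:\cB^*(L)\to\cA^*(L)$ for the twisted transpose.

The \emph{cokernel} of a pair $\cE,\cF$ of Lagrangian subbundles is
\[
\cC(\cE,\cF):=\cV/(\cE+\cF)=\coker\bigl(\lambda:\cE\to\cV/\cF=\cF^*(L)\bigr).
\]
Its fiber at $x$ has the same dimension as $\cE(x)\cap\cF(x)$.

\subsection{Passing to a hyperbolic bundle}
The \emph{hyperbolic} form on $\cW\oplus\cW^*(L)$ is $(w,\alpha)\mapsto\alpha(w)$. It vanishes on a subbundle $(\psi,\phi):\cE\hookrightarrow\cW\oplus\cW^*(L)$ exactly when $\phi(e)(\psi e)=0$ for all $e$, that is, when $\phi^*\psi$ is alternating. If $\cE$ is Lagrangian, then $\cC(\cE,\cW^*(L))=\coker\psi$.

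The next lemma extends a construction of \cite[\S4.2]{EPW}, which applies when $q$ itself comes from a bilinear form.

\begin{lemma}\label{split}
Let $\cE,\cF\subset(\cV,q)$ be Lagrangian subbundles, and let $\pi:\cW\to\cV$ be a surjection from a finite direct sum of line bundles. Then there is a Lagrangian subbundle $\cE'\subset\cW\oplus\cW^*(L)$ with $\cC(\cE',\cW^*(L))\cong\cC(\cE,\cF)$.
\end{lemma}

\begin{proof}
Local generators of the summands give coordinates $w_k$ on $\cW$, in which $q(\pi w)=\sum_{k\le l}a_{kl}w_kw_l$. The bilinear form $\beta(w,w'):=\sum_{k\le l}a_{kl}w_kw'_l$ is unchanged when the generators are rescaled. So it is defined globally, and $\beta(w,w)=q(\pi w)$. Put
\begin{gather*}
\cE':=\{(w,e)\in\cW\oplus\cE\mid \pi w-e\in\cF\},\\
\psi(w,e):=w,\qquad \phi(w,e):=\beta(w,-)-b(e,\pi(-)).
\end{gather*}
As the kernel of a surjection onto $\cV/\cF$, the sheaf $\cE'$ is a subbundle of $\cW\oplus\cE$ of the same rank as $\cW$. The map $(\psi,\phi)$ is injective on fibers, since $w=0$ and $b(e,\pi(-))=0$ force $e=0$. Its image is Lagrangian because
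\[
\phi(w,e)(w)=q(\pi w)-b(e,\pi w)=q(\pi w-e)-q(e)=0.
\]
Finally $\im\psi=\pi^{-1}(\cE+\cF)$, so $\coker\psi\cong\cV/(\cE+\cF)$.
\end{proof}

\subsection{Alternating presentations}
We need only a weak form of the local normal form in \cite[Lemma 5.1]{EPW}.

\begin{lemma}\label{alt}
Near any point $x$, the sheaf $\cC=\cC(\cE,\cF)$ is the cokernel of an alternating matrix of size $\dim\cC(x)$.
\end{lemma}

\begin{proof}
Trivialize $L$ and $\cV$ near $x$. By Lemma \ref{split} with $\pi=1$, we may assume that $\cC=\coker\psi$ for a Lagrangian subbundle $(\psi,\phi):\cE\hookrightarrow\cW\oplus\cW^*$. Row and column operations near $x$ give decompositions $\cE=\cE_0\oplus\cE_1$ and $\cW=\cW_0\oplus\cW_1$ into free summands such that $\psi=\psi_0\oplus\psi_1$, with $\psi_0$ invertible and $\psi_1(x)=0$. Thus $\cC=\coker\psi_1$, and $\cE_1,\cW_1$ have rank $\dim\cC(x)$.

Let $\phi_1:\cE_1\to\cW_1^*$ be the corresponding block of $\phi$. Then $\phi_1^*\psi_1$ is alternating, being a diagonal block of $\phi^*\psi$. It remains to see that $\phi_1$ is invertible at $x$. If $e\in\cE_1(x)$, then $\psi e=0$, so
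\[
\phi(e)(\psi e')=-\phi(e')(\psi e)=0\qquad\text{for all }e'\in\cE(x).
\]
Hence $\phi(e)$ vanishes on $\cW_0(x)$. If also $\phi_1(e)=0$, then $\phi(e)=0$, and so $e=0$.
\end{proof}

\section{Degeneracy loci of grade $3$ are determined by cokernels}\label{s.loci}

In this section we restate the equation $Z=Z_3(\cE,\cF)$ without mentioning Pfaffians.

Recall that $Z$ has grade at least $3$ if $\shExt^k(\cO_Z,\cO_X)=0$ for $k<3$, or equivalently if $\depth\cO_{X,z}\ge3$ for all $z\in Z$. This condition passes to closed subschemes of $Z$. It implies that $U:=X\setminus Z$ is dense and that $\shHom(\cI_Z,\cO_X)=\cO_X$. If $X=\Spec R$, it also implies
\begin{equation}\label{depth}
H^0(U,\cO_U)=R,\qquad H^1(U,\cO_U)=0,
\end{equation}
because local cohomology vanishes below the depth \cite[Theorem 3.8]{Hartshorne}.

\begin{proposition}\label{recognize}
Let $Z\subset X$ have grade $3$, and let $\cC=\cC(\cE,\cF)$ be the cokernel of a pair of Lagrangian subbundles. The following are equivalent\textup:

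\textup{(i)} Locally, $\cC$ is the cokernel of an alternating matrix of odd size whose submaximal Pfaffians generate $\cI_Z$.

\textup{(ii)} $\cC\cong\cI_Z\otimes N$ for some line bundle $N$.

\textup{(iii)} Every alternating matrix with cokernel $\cC$ over a nonempty open set has odd size, and its submaximal Pfaffians generate $\cI_Z$ there.
\end{proposition}

An alternating matrix over a field has even rank, so (i) implies that $\dim[\cE(x)\cap\cF(x)]$ is everywhere odd. Under this parity condition, $Z_3(\cE,\cF)$ is defined in \cite[\S2]{EPW} as follows. One adds to $\lambda$ an identity block of size $1$ if $\rk\cE$ is even, chooses suitable local bases in which the result is alternating, and takes the submaximal Pfaffians. These matrices have odd size and cokernel $\cC$. So the statement $Z=Z_3(\cE,\cF)$ implies (i) and follows from (iii). The proposition therefore shows that the choice of bases plays no role in grade $3$, and that
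\begin{equation}\label{criterion}
Z=Z_3(\cE,\cF)\quad\Longleftrightarrow\quad\cC(\cE,\cF)\cong\cI_Z\otimes N\ \text{ for a line bundle }N.
\end{equation}

For the proof, let $\zeta$ be an alternating matrix of odd size $n$ over a Noetherian ring $R$. Let $P=(P_1,\dots,P_n)$, where $(-1)^kP_k$ is the Pfaffian obtained by deleting row and column $k$. We use the classical facts that $P\zeta=0$ and that the $P_k^2$ are the principal minors of order $n-1$. In particular the zero locus $T$ of $P$ is the set where $\zeta$ has rank less than $n-1$. The following lemma is the easy half of \cite[Theorem 2.1]{BE}.

\begin{lemma}\label{pfaff}
If $T$ has grade at least $3$, then $P$ maps $\coker\zeta$ isomorphically onto the ideal $(P_1,\dots,P_n)$.
\end{lemma}

\begin{proof}
On $U:=\Spec R\setminus T$ the kernel $\cK$ of $P$ is a vector bundle of rank $n-1$. Since $P\zeta=0$ and $\zeta P^t=0$, and since $\zeta$ has rank $n-1$ at each point of $U$, the sequence
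\[
0\to\cO_U\xrightarrow{P^t}\cO_U^n\xrightarrow{\ \zeta\ }\cK\to0
\]
is exact. Taking sections and using \eqref{depth}, we find that $\zeta$ maps $R^n$ onto $H^0(U,\cK)=\ker(P:R^n\to R)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recognize}]
(i) $\Rightarrow$ (ii). By Lemma \ref{pfaff}, $\cC$ is locally isomorphic to $\cI_Z$. Since $\shHom(\cI_Z,\cO_X)=\cO_X$, it follows that $\cC^*$ is a line bundle and that evaluation $\cC\otimes\cC^*\to\cO_X$ is an isomorphism onto $\cI_Z$.

(ii) $\Rightarrow$ (iii). We may work on an affine open set where $N$ is trivial and $\cC=\coker\zeta$, with $\zeta$ alternating. On the dense complement of $Z$ the matrix $\zeta$ has corank $1$. So its size is odd, and $T\subset Z$. By Lemma \ref{pfaff}, the ideal $\cJ$ of submaximal Pfaffians is isomorphic to $\cI_Z$. Both ideals have grade at least $3$, so any map from either of them to $\cO_X$ is multiplication by a function. Hence each contains the other.

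(iii) $\Rightarrow$ (i) follows from Lemma \ref{alt}.
\end{proof}

\section{Resolutions of strongly subcanonical subschemes}\label{s.res}

In this section we relate conditions (A)--(D) to exact sequences
\begin{equation}\label{res}
0\to L\xrightarrow{\ i\ }\cH\xrightarrow{\ \psi\ }\cG\xrightarrow{\ p\ }\cO_X\to\cO_Z\to0
\end{equation}
with $\cG,\cH$ vector bundles and $L$ a line bundle. The argument is that of the Serre construction; compare \cite[Lemma 5.1.2]{OSS} and \cite[\S6]{EPW}.

\begin{proposition}\label{serre}
Let $Z\subset X$ have grade $3$.

\textup{(a)} If $\cO_Z$ has a resolution \eqref{res}, then $Z$ is strongly subcanonical, and the dual sequence
\begin{equation}\label{dual}
0\to L\xrightarrow{\ p^*\ }\cG^*(L)\xrightarrow{\ \psi^*\ }\cH^*(L)\xrightarrow{\ i^*\ }\cI_Z\to0
\end{equation}
is exact.

\textup{(b)} If $Z$ is strongly subcanonical and $X$ satisfies \textup{(R)}, then $\cO_Z$ has a resolution \eqref{res}.
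\end{proposition}

\begin{proof}
(a) Conditions (A) and (C) are clear. By (A) the twisted dual of \eqref{res} is a resolution of $\shExt^3(\cO_Z,L)=\cO_X/\cJ$, where $\cJ:=\im i^*$. This sheaf is killed by $\cI_Z$, so $\cI_Z\subset\cJ$. Dualizing again gives $\cO_Z=\shExt^3(\cO_X/\cJ,L)$, so $\cJ\subset\cI_Z$. This proves \eqref{dual}.

The class $\eta\in\Ext^3(\cO_Z,L)$ of \eqref{res} corresponds to $\pm1\in\cO_X/\cJ=\cO_Z$, which gives (B). It comes from the class of $0\to L\to\cH\to\cG\to\cI_Z\to0$, which gives (D).

(b) By (D) we may lift $\eta$ to $\Ext^2(\cI_Z,L)$. On a Noetherian scheme, the $\Ext$ groups of coherent sheaves are the Yoneda groups of the category of coherent sheaves \cite[II.2.2.2.1]{SGA6}. So the lift is represented by an exact sequence
\[
0\to L\to\cA\to\cB\to\cI_Z\to0
\]
with $\cA,\cB$ coherent. Choose a vector bundle $\cG$ surjecting onto $\cB$, and put $\cH:=\cA\times_{\cB}\cG$. This gives an exact sequence \eqref{res} of class $\eta$, and we must show that $\cH$ is locally free.

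Let $\cK:=\ker p$. The sequence $0\to L\to\cH\to\cK\to0$ shows that for $k\ge1$ the sheaf $\shExt^k(\cH,L)$ is a quotient of $\shExt^k(\cK,L)\cong\shExt^{k+2}(\cO_Z,L)$. So it vanishes for $k\geq2$ by (A). For $k=1$ it is the quotient by the subsheaf generated by $\eta$, so it vanishes by (B). By (C), the stalks of $\cH$ have finite projective dimension. But a finite module $M$ of projective dimension $d<\infty$ over a local ring $R$ has $\Ext^d(M,R)\neq0$, by Nakayama's lemma. Hence $\cH$ is locally free.
\end{proof}

\section{Resolutions give pairs of Lagrangian subbundles}\label{s.V}

We now come to the main construction. It works on any Noetherian scheme.

\begin{theorem}\label{construction}
Let $Z\subset X$ have grade $3$, and let \eqref{res} be a resolution of $\cO_Z$. Identify $L$ with $\ker\psi\subset\cH$. Then \eqref{V} defines a twisted orthogonal bundle $(\cV,q)$ with values in $L$. The maps
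\[
\cG^*(L)\to\cV,\quad\alpha\mapsto(0,\alpha),\qquad\qquad
j:\cH\to\cV,\quad h\mapsto\bigl(\psi h,\,-p(-)\,h\bigr)
\]
are embeddings of Lagrangian subbundles $\cF$ and $\cE$, and $\cC(\cE,\cF)\cong\cI_Z$.
\end{theorem}

\begin{proof}
For each $g$, the map $y\mapsto p(g)y-p(y)g$ takes values in $\ker p=\im\psi$. So it lifts locally to a map $u:\cG\to\cH$, which is unique up to a map $\cG\to L$. We get an exact sequence
\[
0\to\cG^*(L)\to\cV\to\cG\to0,
\]
and $\cV$ is a vector bundle of rank $2\rk\cG$. Setting $y=g$ in \eqref{V} gives $\psi(u(g))=0$. Hence $q$ takes values in $L$. It is a quadratic form, with
\[
b\bigl((g,u),(g',u')\bigr)=u(g')+u'(g).
\]
It vanishes on $\cF=\cG^*(L)$, and $b((0,\alpha),(g,u))=\alpha(g)$ pairs $\cF$ perfectly with $\cV/\cF=\cG$. So $b$ is perfect and $\cF$ is Lagrangian.

Since $p\psi=0$, the map $j$ does take values in $\cV$, and
\[
q(jh)=-p(\psi h)\,h=0.
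\]
To see that $j$ embeds $\cH$ as a subbundle, we show that its transpose $j^*:\cV\cong\cV^*(L)\to\cH^*(L)$ is surjective. We have
\[
b\bigl(jh,(g,u)\bigr)=u(\psi h)-p(g)\,h.
\]
Taking $g=0$ shows that $j^*$ restricts to $\psi^*$ on $\cF$. Taking $h\in L$ shows that $i^*j^*(g,u)=-p(g)$. So the image of $j^*$ contains $\im\psi^*$ and is mapped onto $\cI_Z$ by $i^*$. By \eqref{dual}, it is all of $\cH^*(L)$.

Counting ranks in \eqref{res} on the dense complement of $Z$ gives $\rk\cH=\rk\cG$. Thus $\cE=j(\cH)$ is Lagrangian, and $\cV/(\cE+\cF)=\cG/\psi(\cH)\cong\cI_Z$.
\end{proof}

\begin{remark}
A splitting $g\mapsto(g,u_g)$ of $\cV\to\cG$ has Lagrangian image exactly when $u_g(g)=0$ for all $g$. So a Lagrangian complement of $\cF$ is the same as a map $\Lambda^2\cG\to\cH$ lifting the Koszul differential. This is the first component of the multiplication used in \cite{BE}, \cite{Walter} and \cite{EPW}. The obstruction to finding it lies in $H^1(X,\Lambda^2\cG^*\otimes L)$, a group well known to parametrize orthogonal extensions of $\cG$ by $\cG^*(L)$ (see \cite{Hitching} for curves). We have used that extension instead of killing its class.
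\end{remark}

\section{The structure theorem}\label{s.proof}

We now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
(a) $\Rightarrow$ (b). Apply Theorem \ref{construction} to the resolution given by Proposition \ref{serre}(b), and use \eqref{criterion}.

(b) $\Rightarrow$ (c). By (R), $\cV$ is a quotient of a direct sum $\cG$ of line bundles. Lemma \ref{split} gives a pair in $\cG\oplus\cG^*(L)$ with the same cokernel. By \eqref{criterion} it has the same degeneracy locus.

(c) $\Rightarrow$ (d). Let $(\psi,\phi)$ be the inclusion of $\cE$, so that $\phi^*\psi$ is alternating. By \eqref{criterion}, $\coker\psi\cong\cI_Z\otimes N$. Replacing $\cE,\cG,L$ by $\cE\otimes N^{-1}$, $\cG\otimes N^{-1}$, $L\otimes N^{-2}$, we may assume that $N$ is trivial. We then have an exact sequence
\[
\cE\xrightarrow{\ \psi\ }\cG\xrightarrow{\ p\ }\cO_X\to\cO_Z\to0.
\]
Since $\cE=\cE^\perp$, a section $(0,\alpha)$ lies in $\cE$ if and only if $\alpha\circ\psi=0$. Since $\shHom(\cI_Z,L)=L$, this happens if and only if $\alpha=p^*(l)$ for a section $l$ of $L$, necessarily unique. So there is an isomorphism $i:L\to\ker\psi$ with $\phi i=p^*$.

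This gives the top row of \eqref{diagram}, with $\cH=\cE$. The squares commute because $\phi i=p^*$, $\phi^*\psi=-\psi^*\phi$, and, by transposition, $i^*\phi^*=p$. By \eqref{dual} the bottom row is exact and $\im i^*=\cI_Z$. So the identity of $\cO_X$ induces an isomorphism $\eta$.

(d) $\Rightarrow$ (a). Apply Proposition \ref{serre}(a) to the top row.

For the last assertion, note that in (b) $\Rightarrow$ (c) we may take $\cG$ of even rank, by adding a summand that maps to zero. Work in the fiber at $x$. A vector $e$ lies in the radical of the alternating form $\phi^*\psi$ if and only if $(0,\phi e)\in\cE(x)^\perp=\cE(x)$. So the radical is $\ker\psi(x)\oplus\ker\phi(x)$. Its dimension is even because $\rk\cE$ is even. As $\ker\psi(x)$ has odd dimension, so does $\ker\phi(x)$.
\end{proof}

\begin{remark}
The implication (b) $\Rightarrow$ (a) holds without (R), as it does in \cite{EPW}. Indeed $\ker\lambda=\cE\cap\cF=\ker\lambda^*=\shHom(\cC(\cE,\cF),L)$ is a line bundle by \eqref{criterion}. So a twist of $\lambda$ is the middle map of a resolution \eqref{res}.
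\end{remark}

Over a local ring we recover the theorem from which the subject started.

\begin{corollary}[Buchsbaum--Eisenbud \cite{BE}]
Let $I$ be an ideal of grade $3$ in a Noetherian local ring $R$, and suppose that $R/I$ has a minimal free resolution $0\to R\to R^n\to R^n\to R$. Then $n$ is odd, and $I$ is presented by an alternating $n\times n$ matrix whose submaximal Pfaffians generate it.
\end{corollary}

\begin{proof}
By Theorem \ref{construction}, $I$ is the cokernel of a pair of Lagrangian subbundles on $\Spec R$. Apply Lemma \ref{alt} at the closed point, and then Proposition \ref{recognize}.
\end{proof}

\end{document}
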